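\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Metastates of short-range ferromagnets in random fields]{Short-range ferromagnets in random fields: Ordered pure states, continuous symmetry breaking, and metastates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study two nearest-neighbour ferromagnets on $\Z^d$ in Gaussian random fields of fixed strength, the Ising model and the vortex-free XY model. All results hold at every positive temperature and every field strength. We prove that the pure states occurring in translation-covariant metastates are totally ordered. Each is therefore determined by the fields and a single real number. For the random-field Ising model, in any dimension, it follows that every periodic metastate consists of pure states labelled by their magnetization, with weights independent of the disorder. For the vortex-free XY model in $d\ge5$ we find the metastates completely. There is a circle of distinct pure spin states, the Aizenman--Wehr metastate is uniform on it, and the overlap is asymptotically constant. The Newman--Stein metastate converges in law, and its limit is driven by the maximizer of a Brownian motion with values in functions on the circle. Unlike in the mean-field spherical model, the sum of the fields does not determine the selected direction.

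\medbreak\noindent
\emph{Keywords:} Gibbs measures; random fields; metastates; chaotic size dependence; four functions theorem.\\
\emph{MSC2020:} 60K35, 82B44, 82B20.
\end{abstract}
\maketitle

\section{Introduction}

A disordered spin system with several phases need not have a thermodynamic limit. If the boundary condition favours none of the phases, the disorder $h$ inside the volume chooses among them, and the choice is revised as the volume grows. Metastates record the statistics of this choice. Let $\mu_L^h$ be the Gibbs state in a volume of side $L$.

\textit{Aizenman--Wehr metastate.} Take a limit in law $(h,\nu)$ of the pairs $(h,\mu_L^h)$. The conditional law $\kappa^h$ of $\nu$ given $h$ is an AW-metastate \cite{AW}.

\textit{Newman--Stein metastate.} Alternatively, fix $h$ and form the empirical measure $\bar\kappa_N^h=\frac1N\sum_{L\le N}\delta_{\mu_L^h}$ along the volumes \cite{NS}.

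These objects have been computed for mean-field random-field models with finitely many phases \cite{Ku,IK,Ko}. Koskinen and K\"ulske \cite{KK} treated a continuous symmetry, in the mean-field spherical model with vector spins. They found a sphere of pure states, one of which is selected by the sum of the fields, and an overlap that is asymptotically constant.

Such computations rest on explicit formulas for the states. On the lattice there are none, and for a continuous symmetry there is no contour expansion either. A priori, a metastate could then charge many states that no order parameter tells apart, as mean-field theory suggests for spin glasses. We exclude this for two short-range random-field ferromagnets. For the one with a continuous symmetry we go on to compute the metastates.

\subsection{The models}
Throughout, $d$ is the dimension of the lattice, and $\beta,\eps\in(0,\infty)$ are arbitrary. Both models have the formal Hamiltonian
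\[
H^h(\phi)=\frac12\sum_{\{x,y\}:\,x\sim y}(\phi_x-\phi_y)^2-\eps\sum_xh_x\cdot\sigma_x ,
\]
where the fields $(h_x)_{x\in\Z^d}$ are independent standard Gaussians with joint law $\P$.

\textit{Ising model.} Here $\sigma_x=\phi_x\in\{-1,1\}$ and $h_x\in\R$.

\textit{Vortex-free XY model.} Here $\phi_x\in\R$ with Lebesgue reference measure, $\sigma_x=e^{i\phi_x}\in\mathbb C=\R^2$ and $h_x\in\R^2$. This is the random-field Villain model with vortices forbidden, also called the random-phase sine-Gordon model \cite{CO,GS}. Below we call it simply the XY model. Its Hamiltonian is invariant under $(\phi,h)\mapsto(\phi+\alpha,e^{i\alpha}h)$.

Let $\Lambda_L=(-L/2,L/2]^d\cap\Z^d$. We write $\mu_L^h$ for the Gibbs state on $\Lambda_L$ at inverse temperature $\beta$ with periodic boundary conditions, extended periodically to $\Z^d$. In the XY model we identify $\phi$ with $\phi+2\pi$ on the torus, and use the representative whose average $\bar\phi=L^{-d}\sum_{x\in\Lambda_L}\phi_x$ lies in $[0,2\pi)$.

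A \emph{stationary state} is a random pair $(h,\nu)$ with translation-invariant law such that $h$ has law $\P$, $\nu$ is a.s.\ an infinite-volume Gibbs state for $h$, and $\E\nu(\phi_0^2)<\infty$. It is \emph{pure} if $\nu$ is a.s.\ extremal, and \emph{covariant} if $\nu$ is a function of $h$. By the ergodic theorem the \emph{mean}
\[
m(\nu)=\lim_{L\to\infty}L^{-d}\sum_{x\in\Lambda_L}\nu(\phi_x)
\]
exists a.s.\ and in $L^2$. For a covariant state it is deterministic.

\subsection{Main results}
Table~\ref{tab} compares our results for the XY model with those of \cite{KK} for planar spins in isotropic, non-scaled fields. The following subsections give the precise statements.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
 & Mean-field spherical model \cite{KK} & XY model on $\Z^d$, $d\ge5$\\
\midrule
Pure states & a circle of product measures & a circle $(\nu_\theta^h)$\\
AW-metastate & uniform on the circle & uniform on the circle\\
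Selected direction & that of $\sum_xh_x$ & maximizer of a Gaussian process\\
NS-metastate driven by & Brownian motion in $\R^2$ & Brownian motion in $C(\T)$\\
Limiting overlap & constant & constant\\
\bottomrule
\end{tabular}
\medskip
\caption{Random breaking of a continuous symmetry. Here $\T=\R/2\pi\Z$.}\label{tab}
\end{table}

\subsection{Pure states are ordered}
We write $\nu\preceq\nu'$ if $\nu(f)\le\nu'(f)$ for all bounded increasing functions $f$ of $\phi$.

\begin{theorem}\label{thm:order}
Consider either model, with $d\ge1$. Suppose that $(h,\nu)$ and $(h,\nu')$ are pure stationary states and that the law of $(h,\nu,\nu')$ is translation invariant.

Then a.s.\ $\nu\preceq\nu'$ or $\nu'\preceq\nu$. Moreover, $\nu=\nu'$ a.s.\ on the event $\{m(\nu)=m(\nu')\}$.
\end{theorem}

\begin{theorem}\label{thm:class}
Consider either model, with $d\ge1$.
\begin{enumerate}
\item For each $m\in\R$ there is, up to null sets, at most one covariant pure state $\nu_m^h$ with mean $m$. These states increase with $m$.
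\item If $(h,\nu)$ is a pure stationary state, then $m(\nu)$ is independent of $h$. Conditionally on $m(\nu)=m$, we have $\nu=\nu_m^h$ a.s.
\item In the Ising model, every AW-metastate of $(\mu_L^h)$ has the form $\kappa^h=\int\eta(dm)\,\delta_{\nu_m^h}$ with a non-random probability measure $\eta$.
\end{enumerate}
\end{theorem}

By extremal decomposition, every stationary state is a mixture of the $\nu_m^h$. For the Ising model, (3) rules out a spin-glass structure of the metastate: it contains no mixed states and no two states with the same magnetization.

\subsection{A circle of pure states}

\begin{theorem}\label{thm:circle}
Consider the XY model with $d\ge5$. Then $\nu_\theta^h$ exists for every $\theta\in\R$, and
\begin{equation}\label{eq:width}
\E\,\nu_\theta^h\big((\phi_0-\theta)^2\big)\le C_d\,(\beta^{-1}+\eps^{4/3}).
\end{equation}
The laws of the spins $(\sigma_x)$ under $\nu_\theta^h$ and $\nu_{\theta'}^h$ are a.s.\ equal if $\theta-\theta'\in2\pi\Z$, and a.s.\ different otherwise.
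\end{theorem}

Thus the symmetry is broken at all temperatures and field strengths. We always use the version of $\theta\mapsto\nu_\theta^h$ that is increasing and right-continuous (Section~\ref{sec:limits}).

\subsection{The metastates}
Put $u_\theta(h)=\nu_\theta^h(\sigma_0)\in\R^2$. With $h'$ an independent copy of $h$, let
\begin{equation}\label{eq:cov}
\Gamma(\theta,\theta')=\eps^2\int_0^1\E\Big[u_\theta(h)\cdot u_{\theta'}\big(th+\sqrt{1-t^2}\,h'\big)\Big]\,dt .
\end{equation}
Let $(B_t(\theta))_{t\ge0,\,\theta\in\T}$ be a centred Gaussian process, independent of $h$, with covariance $\min(t,t')\,\Gamma(\theta,\theta')$. We show that it has a continuous version, and that for each $t>0$ the function $B_t$ a.s.\ has a unique maximizer $\Theta(t)\in[0,2\pi)$.

\begin{theorem}\label{thm:meta}
Consider the XY model with $d\ge5$. For all $t_1,\dots,t_k>0$,
\begin{equation}\label{eq:fdd}
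\big(h,\mu^h_{\lceil t_1N\rceil},\dots,\mu^h_{\lceil t_kN\rceil}\big)\longrightarrow\big(h,\nu^h_{\Theta(t_1^d)},\dots,\nu^h_{\Theta(t_k^d)}\big)
\end{equation}
in law as $N\to\infty$. The AW-metastate is unique, and
\[
\kappa^h=\frac1{2\pi}\int_0^{2\pi}\delta_{\nu_\theta^h}\,d\theta,\qquad\qquad
\lim_{N\to\infty}\bar\kappa_N^h=\int_0^1\delta_{\nu^h_{\Theta(t^d)}}\,dt ,
\]
where the limit is in law, jointly with $h$.
\end{theorem}

\subsection{Cluster points, overlap, and the selected direction}

\begin{theorem}\label{thm:more}
Consider the XY model with $d\ge5$.
\begin{enumerate}
\item Almost surely, every $\nu_\theta^h$ with $\theta\in[0,2\pi)$ is a cluster point of $(\mu_L^h)$. Almost surely, $\int\eta(d\theta)\,\delta_{\nu_\theta^h}$ is a cluster point of $(\bar\kappa_N^h)$ for every probability measure $\eta$ on $[0,2\pi)$.
\item Under $\E\,\mu_L^h\otimes\mu_L^h$, the overlap $L^{-d}\sum_{x\in\Lambda_L}\sigma_x^a\cdot\sigma_x^b$ converges in probability to $q=\E|u_0|^2>0$.
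\item The pair $\big(L^{-d/2}\sum_{x\in\Lambda_L}h_x,\ \mu_L^h(\bar\phi)\big)$ converges in law to a pair $(S,\Theta(1))$. Given $S$, the law of $\Theta(1)$ modulo $\pi$ has full support.
\end{enumerate}
\end{theorem}

\subsection{Earlier work and scope}
The random-field Ising model has an ordered phase for $d\ge3$ \cite{B-K,DZ}. The FKG inequality excludes a divergent spin-glass susceptibility away from ferromagnetic transitions \cite{KRZ}, and it excludes replica symmetry breaking in the overlap \cite{Ch}. These are statements about a single Gibbs state. They do not compare the different states in a metastate. Aizenman and Wehr \cite{AW} showed that continuous symmetries are not broken for $d\le4$. See \cite{DHP} for rates and for partial uniqueness results on covariant states. Metastates of lattice ferromagnets have been found for random boundary conditions \cite{EMN,ENS,EEL} and for fields that vanish with the volume \cite{Ch24}. We know of no earlier determination for a short-range model with a continuous symmetry in fields of fixed strength.

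The idea behind Theorem~\ref{thm:order}, that crossing costs free energy, comes from Aubry--Mather theory \cite{AL} and from Sheffield's cluster swapping \cite{Sh}. We implement it with the four functions theorem. Lemma~\ref{lem:flat} adapts the argument by which Dembin, Elboim, Hadas and Peled \cite{DEHP} localized ground states in $d\ge5$. Gaussian fluctuations of free energy differences go back to \cite{AW}, and their role in selecting a state to \cite{Ku,NS}.

We do not treat the XY model with vortices, where monotonicity fails. We do not decide whether the Ising model has covariant states other than the plus and minus states. Theorem~\ref{thm:more}(1) leaves open whether there are further cluster points.

\medskip\noindent{\bf Reading guide.}
Section~\ref{sec:fv} collects properties of finite-volume states. Section~\ref{sec:order} proves Theorems~\ref{thm:order} and~\ref{thm:class}. Section~\ref{sec:asym} proves Theorem~\ref{thm:circle} and a central limit theorem for the free energy as a function of the direction. Section~\ref{sec:meta} deduces Theorems~\ref{thm:meta} and~\ref{thm:more}. The appendix contains a concentration inequality for rotated fields.

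\section{Finite-volume Gibbs states}\label{sec:fv}

\subsection{Definitions and standard facts}
For a cube $V$ let $\partial V$ be its outer vertex boundary. Each $y\in\partial V$ has exactly one neighbour $y^*\in V$. Given boundary values $b\in\R^{\partial V}$, let $\gamma_V^h(\cdot\mid b)$ be the Gibbs state in $V$ and $Z_V(b)$ its partition function. Both are continuous in $(h,b)$. We write $A=-\Delta$ for the lattice Laplacian, so that $(s,As)=\|\nabla s\|_2^2$. Spaces of measures carry the weak topology. We use the following facts.

\smallskip
(F1) \emph{Four functions theorem} \cite{AD}, \cite[Theorem 2.1]{KR}. Suppose that $f_1,\dots,f_4\ge0$ on $\R^n$ satisfy $f_1(\psi)f_2(\psi')\le f_3(\psi\vee\psi')f_4(\psi\wedge\psi')$ for all $\psi,\psi'$. Then $\int f_1\int f_2\le\int f_3\int f_4$ for every $\sigma$-finite product measure. Since $e^{-\beta H}$ is log-supermodular, it follows that $\gamma_V^h(\cdot\mid b)$ satisfies the FKG inequality and increases with $b$.

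\smallskip
(F2) \emph{Extremal decomposition} \cite[Chapter 7]{Ge}. If $\nu$ is a Gibbs state and $\phi\sim\nu$, then $\gamma_{\Lambda_L}^h(\cdot\mid\phi)$ converges a.s.\ to the conditional law $\tilde\nu$ given the tail $\sigma$-field. This \emph{pure component} is an extremal Gibbs state, its average is $\nu$, and it equals $\nu$ if $\nu$ is extremal. If $(h,\nu)$ is a stationary state, so is $(h,\tilde\nu)$. In an extremal state, distant local observables are asymptotically uncorrelated.

\smallskip
(F3) Suppose that $(h,U_N)\to(h,U)$ in law, with the same $h$ for all $N$. Approximating indicators by continuous functions in $L^1(\P)$ shows that the convergence persists after conditioning on any event in $\sigma(h)$ of positive probability. If $U$ is a function of $h$, then $U_N\to U$ in probability.

\subsection{The cost of crossing}
Define
\[
D_V(b,b')=\ln Z_V(b\vee b')+\ln Z_V(b\wedge b')-\ln Z_V(b)-\ln Z_V(b').
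\]

\begin{lemma}\label{lem:strict}
We have $D_V(b,b')\ge0$. The inequality is strict unless $b\le b'$ or $b'\le b$.
\end{lemma}

\begin{proof}
Let $w^\pm$ be the positive and negative parts of $b-b'$. They have disjoint supports. For $y\ne z$ we have $\partial_y\partial_z\ln Z_V=\beta^2\Cov(\phi_{y^*},\phi_{z^*})$. Hence
\[
D_V(b,b')=\beta^2\int_0^1\!\!\int_0^1\sum_{y,z}w_y^+w_z^-\,\Cov_{b\wedge b'+sw^++tw^-}(\phi_{y^*},\phi_{z^*})\,ds\,dt .
\]
It suffices to show that all covariances $\Cov(\phi_x,\phi_{x'})$ with $x,x'\in V$ are strictly positive.

Condition on the values off a shortest path from $x$ to $x'$. The conditional means of $\phi_x$ and $\phi_{x'}$ are increasing functions of these values, so their covariance is nonnegative by FKG. Along the path, the conditional law is a Markov chain. Its transition densities have the form $a(s)c(t)e^{\beta st}$, so they are strictly stochastically increasing in $s$. Therefore the conditional mean of $\phi_{x'}$ is strictly increasing in $\phi_x$, and the conditional covariance is strictly positive.
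\end{proof}

\begin{lemma}\label{lem:surface}
Suppose that $(h,\nu)$ and $(h,\nu')$ are stationary states. Then
\[
\E\iint D_{\Lambda_L}(b,b')\,\nu(db)\,\nu'(db')=O(L^{d-1/2}).
\]
\end{lemma}

\begin{proof}
For the Ising model $D_{\Lambda_L}=O(L^{d-1})$. Consider the XY model, put $V=\Lambda_L$, and let $b\wedge b'\le a\le b\vee b'$. Let $\psi$ be the mean of $\phi$ under $\gamma_V^h(\cdot\mid a)$, and let $\psi_0$ be the harmonic extension of $a$.

The relative entropy of $\gamma_V^h(\cdot\mid a)$ with respect to the Gaussian measure $\gamma_V^0(\cdot\mid a)$ is at most $2\beta\eps\sum_V|h_x|$. By the entropy inequality applied to linear functions, it is at least $\frac\beta2\|\nabla(\psi-\psi_0)\|_2^2$. Comparing $\psi_0$ with the extension by zero gives $\|\nabla\psi_0\|_2^2\le\|a\|_2^2$. Thus $\|\nabla\psi\|_2^2\le4\eps\sum_V|h_x|+\|a\|_2^2$. Since $\partial_y\ln Z_V(a)=\beta(\psi_{y^*}-a_y)$, the mean value theorem yields
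\[
D_V(b,b')\le2\beta\,\|b-b'\|_2\Big(4\eps\sum_V|h_x|+\|b\|_2^2+\|b'\|_2^2\Big)^{1/2}.
\]
The claim follows by Cauchy--Schwarz, because $|\partial V|=O(L^{d-1})$.
\end{proof}

\section{The order of pure states}\label{sec:order}

If two pure states are not ordered, then their typical configurations cross in a positive fraction of all cells of some fixed size. By Lemma~\ref{lem:strict} this costs free energy of the order of the volume. Lemma~\ref{lem:surface} says that the boundary cannot supply that much.

\begin{proof}[Proof of Theorem~\ref{thm:order}]
\emph{Step 1: one cell.} Suppose that with positive probability neither $\nu\preceq\nu'$ nor $\nu'\preceq\nu$. Stochastic order can be tested on a countable family of bounded continuous increasing local functions. After subtracting constants, we therefore find deterministic functions $f,g$ of this kind and $\delta>0$ such that, with positive probability,
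\[
\nu(f)>\delta,\qquad\nu'(f)<-\delta,\qquad\nu(g)<-\delta,\qquad\nu'(g)>\delta .
\]
For a cube $Q$ containing the supports of $f$ and $g$, and for $M<\infty$, define
\begin{align*}
K&=\{b:\ \|b\|_\infty\le M,\ \gamma_Q^h(f\mid b)\ge\delta,\ \gamma_Q^h(g\mid b)\le-\delta\},\\
K'&=\{b:\ \|b\|_\infty\le M,\ \gamma_Q^h(f\mid b)\le-\delta,\ \gamma_Q^h(g\mid b)\ge\delta\}.
\end{align*}
Both states are extremal. By (F2) we can thus fix $Q$, and then $M$, so large that the event
\[
E=\Big\{\max_Q|h_x|\le M,\quad\nu(\phi|_{\partial Q}\in K)\ge0.9,\quad\nu'(\phi|_{\partial Q}\in K')\ge0.9\Big\}
\]
has probability $p>0$.

By monotonicity in the boundary values, no $b\in K$ is comparable with any $b'\in K'$. The triples $(h|_Q,b,b')$ with $\max_Q|h_x|\le M$, $b\in K$ and $b'\in K'$ form a compact set. Lemma~\ref{lem:strict} gives a deterministic $c>0$ with $D_Q(b,b')\ge c$ on this set.

\emph{Step 2: many cells.} Place in $V=\Lambda_L$ translates of $Q$, called cells, separated by walls of thickness one and with their boundaries inside $V$. We can place $n_L\ge c'L^d$ of them. Call a cell \emph{marked} if the corresponding translate of $E$ occurs, and let $n$ be the number of marked cells. By stationarity $\E n=pn_L$. Hence $n\ge pn_L/2$ with probability at least $p/2$.

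Let $\Sigma$ be the set of sites of $V$ that lie in no cell. Let $\mathcal K$ be the set of configurations on $\Sigma$ for which at most $n/4$ marked cells have boundary values outside their set $K$. Define $\mathcal K'$ in the same way with $K'$. Markov's inequality gives
\begin{equation}\label{eq:markov}
\nu(\mathcal K)\ge0.6,\qquad\nu'(\mathcal K')\ge0.6 .
\end{equation}

\emph{Step 3: the four functions.} Integrate out the variables inside the cells. For boundary values $b$ on $\partial V$, a configuration $\psi$ on $\Sigma$ then has weight
\[
w(\psi\mid b)=e^{-\beta H_\Sigma(\psi,b)}\prod_{\text{cells }Q'}Z_{Q'}(\psi|_{\partial Q'}),
\]
where $H_\Sigma$ collects the terms of the Hamiltonian in $V$ that involve no cell. Every factor is log-supermodular in $(\psi,b)$. If $\psi\in\mathcal K$ and $\psi'\in\mathcal K'$, then at least $n/2$ cells satisfy $D_{Q'}(\psi,\psi')\ge c$. Therefore
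\[
\mathbf 1_{\mathcal K}(\psi)\,w(\psi\mid b)\cdot\mathbf 1_{\mathcal K'}(\psi')\,w(\psi'\mid b')\le e^{-cn/2}\,w(\psi\vee\psi'\mid b\vee b')\,w(\psi\wedge\psi'\mid b\wedge b').
\]
Apply (F1) and divide by $Z_V(b)Z_V(b')$. This gives
\[
\gamma_V^h(\mathcal K\mid b)\,\gamma_V^h(\mathcal K'\mid b')\le\exp\big(D_V(b,b')-cn/2\big).
\]
Average over $b\sim\nu$ and $b'\sim\nu'$. The Gibbs property and \eqref{eq:markov} yield
\[
0.36\le\iint\min\big(1,e^{D_V(b,b')-cn/2}\big)\,\nu(db)\,\nu'(db')\qquad\text{a.s.}
\]
By Lemma~\ref{lem:surface}, the expectation of the right side on the event $\{n\ge pn_L/2\}$ tends to zero. This event has probability at least $p/2$, so we have a contradiction.

\emph{Step 4: equal means.} The event $\{\nu\preceq\nu',\ m(\nu)=m(\nu')\}$ is translation invariant. On it $\nu'(\phi_x)-\nu(\phi_x)$ is nonnegative, and by the ergodic theorem its expectation over the event is zero. So it vanishes for all $x$, and a monotone coupling of $\nu$ and $\nu'$ is concentrated on the diagonal. The case $\nu'\preceq\nu$ is symmetric.
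\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Two covariant states are jointly stationary, so (1) is a special case of Theorem~\ref{thm:order}.

For (2), condition on the invariant variable $m(\nu)$. For almost every value $m$, the conditional law of $(h,\nu)$ is translation invariant and has a finite second moment. Its $h$-marginal is $\P$, because $\P$ is ergodic. Under this law, let $\nu'$ be a conditionally independent copy of $\nu$ given $h$. The triple $(h,\nu,\nu')$ is stationary and $m(\nu)=m(\nu')$, so $\nu=\nu'$. Hence $\nu$ is a function of $h$, and it equals $\nu_m^h$.

For (3), let $(h,\nu)$ be a subsequential limit in law of $(h,\mu_L^h)$. It is a stationary state. For a cube $V\subset\Lambda_L$ put $M_V=|V|^{-1}\sum_V\phi_x$. As in \cite{Ch}, Gaussian integration by parts gives
\[
\beta\eps\,|V|\;\E\Var_{\mu_L^h}(M_V)=\E\Big[\mu_L^h(M_V)\sum_{x\in V}h_x\Big]\le|V|^{1/2}.
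\]
The same bound holds for $\nu$. Let $\tilde\nu,\tilde\nu'$ be conditionally independent pure components of $\nu$. Then
\[
\E\big(\tilde\nu(M_V)-\tilde\nu'(M_V)\big)^2\le2\,\E\Var_\nu(M_V)\longrightarrow0\qquad\text{as }V\uparrow\Z^d .
\]
Thus $m(\tilde\nu)=m(\tilde\nu')$, and Theorem~\ref{thm:order} gives $\tilde\nu=\tilde\nu'$. So $\nu$ is pure, and (2) applies.
\end{proof}

\section{Asymptotic analysis of the XY model}\label{sec:asym}

From now on we consider the XY model with $d\ge5$. We often drop the superscript $h$.

\subsection{Biased states}
Put $J=L^{3d/4}$ and let $\dist$ be the distance on $\T$. For $\theta\in\T$ let $\mu_{L,\theta}$ be the probability measure proportional to $e^{-J\dist(\bar\phi,\theta)}\mu_L(d\phi)$. Its partition function and centred free energy are
\[
W_L(\theta)=\int_{\bar\phi\in[0,2\pi)}e^{-\beta H^h(\phi)-J\dist(\bar\phi,\theta)}\,d\phi,\qquad
Y_L(\theta)=\beta^{-1}\big(\ln W_L(\theta)-\E\ln W_L(\theta)\big).
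\]
The bias $J$ is large compared with the free energy fluctuations $L^{d/2}$, and small compared with the volume. Replacing $\theta$ by $\theta+\alpha$ has the same effect on $W_L$ as replacing $h$ by $e^{-i\alpha}h$. In particular $\E\ln W_L(\theta)$ does not depend on $\theta$. We also have
\begin{equation}\label{eq:grad}
\partial Y_L(\theta)/\partial h_x=\eps\,\mu_{L,\theta}(\sigma_x).
\end{equation}

\begin{lemma}\label{lem:tight}
The processes $L^{-d/2}Y_L$ are tight in $C(\T)$. For each $\theta\in(0,2\pi)$ we have $\bar\phi\to\theta$ in probability under $\E\mu_{L,\theta}$.
\end{lemma}

\begin{proof}
By \eqref{eq:grad} and the Gaussian Poincar\'e inequality, $\E Y_L(0)^2\le\eps^2L^d$. Lemma~\ref{lem:rot} gives
\begin{equation}\label{eq:holder}
\E\big(Y_L(\theta)-Y_L(\theta')\big)^4\le C\eps^4L^{2d}\dist(\theta,\theta')^2 ,
\end{equation}
so Kolmogorov's criterion proves tightness. Let $Z_L$ be the partition function of $\mu_L$. Then $\int_\T W_L(\theta)\,d\theta\ge Z_L/J$, and hence
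\[
\mu_{L,\theta}\big(\dist(\bar\phi,\theta)>\delta\big)\le e^{-J\delta}\frac{Z_L}{W_L(\theta)}\le2\pi J\exp\big(-J\delta+2\beta\sup_\T|Y_L|\big).
\]
The right side tends to zero in probability, since $J\gg L^{d/2}$.
\end{proof}

\subsection{Flatness}
The next estimate is the only one that needs $d\ge5$.

\begin{lemma}\label{lem:flat}
Let $\langle\cdot\rangle$ be the expectation under $\mu_L$ or $\mu_{L,\theta}$, possibly with the field set to zero on a deterministic set of sites. Suppose that $f$ is a probability vector on $\Lambda_L$, and define $R\ge1$ by $\|f\|_2^2=R^{-d}$. Then
\[
\E\big\langle\big((f,\phi)-\bar\phi\big)^2\big\rangle\le C_d\,(\beta^{-1}+\eps^{4/3})\,R^{-2/3}.
\]
\end{lemma}

\begin{proof}
Let $s$ be a function on the torus with sum zero. Let $F(t)$ be $-\beta^{-1}$ times the logarithm of the partition function in the fields $e^{its_x}h_x$. The substitution $\phi\to\phi+ts$ does not change $\bar\phi$, and it gives
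\[
F(t)-F(0)=\frac{t^2}2(s,As)-\beta^{-1}\ln\big\langle e^{-\beta t(s,A\phi)}\big\rangle .
\]
The mean $\E F(t)$ is constant in $t$. We may differentiate under the expectation, because the derivatives of $F$ are bounded by polynomials in the $|h_x|$. The second derivative at $t=0$ shows that the thermal variance of $(s,A\phi)$ has expectation $(s,As)/\beta$.

Put $X=\langle(s,A\phi)\rangle$. Jensen's inequality gives $F(t)-F(0)\le t^2(s,As)/2+tX$ for both signs of $t$. So for $t>0$,
\[
t|X|\le\frac{t^2}2(s,As)+|F(t)-F(0)|+|F(-t)-F(0)| .
\]
By Lemma~\ref{lem:rot}, the last two terms have $L^2$ norm at most $C\eps(t\|s\|_1)^{1/2}$. We optimize in $t$ and add the thermal variance:
\begin{equation}\label{eq:one}
\big(\E\langle(s,A\phi)^2\rangle\big)^{1/2}\le C\big(\eps^2\|s\|_1\,(s,As)\big)^{1/3}+\big((s,As)/\beta\big)^{1/2}.
\end{equation}

Now let $f_0=f-L^{-d}$, $I_0=[0,1]$, and $I_j=[4^{j-1},4^j]$ for $j\ge1$. Put $s_j=\int_{I_j}e^{-tA}f_0\,dt$. Then $(f,\phi)-\bar\phi=\sum_j(s_j,A\phi)$, and $\|s_j\|_1\le2\cdot4^j$. The Fourier coefficients of $f$ are bounded by one, so $\|e^{-tA}f_0\|_2^2\le C\min(R^{-d},t^{-d/2})$ uniformly in $L$. Together with $(1-e^{-t\lambda})^2\le t\lambda$ this gives
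\[
(s_j,As_j)\le C\,4^j\max(R,2^j)^{-d}.
\]
Summing \eqref{eq:one} over $j$ yields $C\eps^{2/3}R^{-(d-4)/3}+C\beta^{-1/2}R^{1-d/2}$. The sum converges because $d>4$, and the claim follows.
\end{proof}

\subsection{Limit points}\label{sec:limits}

\begin{lemma}\label{lem:limit}
Let $\rho_L$ be $\mu_L$ or $\mu_{L,\theta}$. Suppose that $\theta_L$ is a function of the fields that is invariant under translations of the torus, and that $\bar\phi-\theta_L\to0$ in probability under $\E\rho_L$. Suppose also that $\theta_L$ converges in law to a variable with values in $(0,2\pi)$.

Then $(h,\theta_L,\rho_L)$ is tight. For every subsequential limit $(h,\Theta,\nu)$, the pair $(h,\nu)$ is a stationary state whose pure components a.s.\ have mean $\Theta$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:flat} with $f$ a point mass bounds the second moments. This gives tightness, and $\E\nu(\phi_0^2)<\infty$ by Fatou's lemma. Stationarity is inherited from the torus.

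Resample $\phi$ in a fixed cube $V$ with the kernel $\gamma_V^h$. This step is reversible for $\mu_L$, viewed modulo $2\pi$. The total change of the variables in $V$ is tight, so $\bar\phi$ changes by $O(L^{-d})$ in probability. With probability tending to one, the representative is therefore unchanged and the exponent of the bias changes by $o(1)$. Hence $\E|\rho_L(g)-\rho_L(\gamma_V^hg)|\to0$ for bounded continuous local $g$. Since $\gamma_V^hg$ is continuous, $\nu$ is a Gibbs state for $h$.

Finally, take $f$ uniform on $\Lambda_R$ in Lemma~\ref{lem:flat}. Fatou's lemma gives $\E\nu\big(((f,\phi)-\Theta)^2\big)\le CR^{-2/3}$. By Jensen's inequality, the pure components $\tilde\nu$ satisfy $\E\big((f,\tilde\nu(\phi))-\Theta\big)^2\le CR^{-2/3}$. Let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circle}: existence]
Fix $\theta\in(0,2\pi)$ and apply Lemma~\ref{lem:limit} to $\mu_{L,\theta}$ with $\theta_L=\theta$. By Theorem~\ref{thm:class}, $\nu_\theta^h$ exists and all pure components of any limit are equal to it. By (F3),
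\begin{equation}\label{eq:conv}
\mu_{L,\theta}^h\to\nu_\theta^h\qquad\text{in probability.}
\end{equation}
The bound \eqref{eq:width} follows from Lemma~\ref{lem:flat}. The image of $\nu_\theta^{e^{-i\alpha}h}$ under $\phi\mapsto\phi+\alpha$ is a covariant pure state with mean $\theta+\alpha$. So $\nu_{\theta+\alpha}^h$ exists for all $\alpha\in\R$ and equals this image. The choice $\alpha\in2\pi\Z$ shows that the spin laws are $2\pi$-periodic in $\theta$.
\end{proof}

Almost surely the states $\nu_\theta^h$, $\theta\in\mathbb Q$, are increasing. We define all $\nu_\theta^h$ simultaneously as their limits from the right. For fixed $\theta$, this limit dominates the covariant state and has the same expectation of $\phi_0$, so the two agree a.s. The resulting map $\theta\mapsto\nu_\theta^h$ is increasing and right-continuous, and it has at most countably many discontinuities.

\subsection{The states are distinct}
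At strong fields it is not clear that $\E u_\theta\ne0$. We detect $\theta$ instead by switching off the fields in a large cube.

\begin{lemma}\label{lem:distinct}
If $\theta-\theta'\notin2\pi\Z$, then $\P(u_\theta\ne u_{\theta'})>0$. Moreover, the vector $\int_\T e^{-2i\theta}u_\theta\,d\theta\in\mathbb C^2$ is nonzero with positive probability.
\end{lemma}

\begin{proof}
By rotation we may assume that $\theta,\theta'\in(0,2\pi)$. For $v$ supported in a cube $V$ centred at the origin, let $\nu_\theta^{h,v}$ be the probability measure proportional to $\exp(\beta\eps\sum_xv_x\cdot\sigma_x)\,\nu_\theta^h$. It depends smoothly on $v$. In finite volume this reweighting replaces $h$ by $h+v$, and the laws of $h$ and $h+v$ are equivalent. So \eqref{eq:conv} gives, for each fixed $v$,
\begin{equation}\label{eq:local}
u_\theta(h+v)=\nu_\theta^{h,v}(\sigma_0)\qquad\text{a.s.}
\end{equation}

Let $\nu_\theta^V$ be the measure $\nu_\theta^{h,v}$ with $v=-h|_V$. By \eqref{eq:conv}, it is the limit in probability of the biased states with zero field in $V$. The reweighting density is bounded uniformly in $L$, so $\bar\phi\to\theta$ in these states as well.

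Under $\nu_\theta^V$, given the values outside $V$, the variable $\phi_0$ is Gaussian. Its mean is $(f_V,\phi)$, where $f_V$ is the harmonic measure on $\partial V$ seen from $0$. Its variance is $G_V(0,0)/\beta$, where $G_V$ is the Dirichlet Green function of $A$. As $V\uparrow\Z^d$, we have $G_V(0,0)\uparrow g\in(0,\infty)$ and $\|f_V\|_2^2\le\max_yG_V(0,y^*)\to0$. Lemma~\ref{lem:flat} and Fatou's lemma show that $(f_V,\phi)\to\theta$ in probability. Consequently, for $k\in\Z$,
\begin{equation}\label{eq:hole}
\nu_\theta^V(e^{ik\phi_0})\longrightarrow e^{ik\theta-k^2g/(2\beta)}\qquad\text{in probability as }V\uparrow\Z^d .
\end{equation}

Suppose that $u_\theta=u_{\theta'}$ a.s. By \eqref{eq:local} and continuity in $v$, a.s.\ $\nu_\theta^{h,v}(\sigma_0)=\nu_{\theta'}^{h,v}(\sigma_0)$ for all $v$. The choice $v=-h|_V$ contradicts \eqref{eq:hole} with $k=1$.

Suppose that $\int e^{-2i\theta}u_\theta\,d\theta=0$ a.s. In the same way, a.s.\ $\int e^{-2i\theta}\nu_\theta^{h,v}(\sigma_0)\,d\theta=0$ for all $v$. Differentiate in $v_0$ at $v=-h|_V$. The covariance matrix of $\sigma_0$ under $\nu_\theta^V$ then has vanishing integral against $e^{-2i\theta}$. The same is therefore true of $\nu_\theta^V(e^{2i\phi_0})-\nu_\theta^V(e^{i\phi_0})^2$. But by \eqref{eq:hole} this last integral tends to $2\pi(e^{-2g/\beta}-e^{-g/\beta})\ne0$.
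\end{proof}

The event that $\nu_\theta^h(\sigma_x)\ne\nu_{\theta'}^h(\sigma_x)$ for some $x$ is translation invariant, so it has probability one. This completes the proof of Theorem~\ref{thm:circle}.

\subsection{The free energy as a function of the direction}

\begin{lemma}\label{lem:clt}
For all $t_1,\dots,t_k>0$,
\[
\big(h,N^{-d/2}Y_{\lceil t_1N\rceil},\dots,N^{-d/2}Y_{\lceil t_kN\rceil}\big)\longrightarrow\big(h,B_{t_1^d},\dots,B_{t_k^d}\big)
\]
in law, where the processes are viewed in $C(\T)$. The sum $N^{-d/2}\sum_{\Lambda_N}h_x$ converges jointly to a vector $S$ such that $(S,B)$ is Gaussian. For each $t>0$, a.s.\ $B_t$ has a unique maximizer, and this maximizer is uniformly distributed.
\end{lemma}

\begin{proof}
Write $h_x=\omega_x(1)$, where the $\omega_x$ are independent planar Brownian motions with joint filtration $(\mathcal F_t)$. By \eqref{eq:grad} and the Clark--Ocone formula,
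\[
Y_L(\theta)=\eps\sum_{x\in\Lambda_L}\int_0^1\E\big[\mu_{L,\theta}(\sigma_x)\mid\mathcal F_t\big]\cdot d\omega_x(t).
\]
Fix $\theta\in(0,2\pi)$. Let $u_\theta^R$ be the conditional expectation of $u_\theta$ given $h|_{\Lambda_R}$, let $u^R_{\theta,x}$ be its translate to $x$, and set
\[
\xi_x^R(\theta)=\eps\int_0^1\E\big[u_{\theta,x}^R\mid\mathcal F_t\big]\cdot d\omega_x(t).
\]
Only $O(RL^{d-1})$ sites lie within distance $R$ of the boundary of $\Lambda_L$. The It\^o isometry, translation invariance on the torus and \eqref{eq:conv} therefore give
\[
\limsup_{L\to\infty}L^{-d}\,\E\Big(Y_L(\theta)-\sum_{x\in\Lambda_L}\xi_x^R(\theta)\Big)^2\le\eps^2\,\E|u_\theta-u_\theta^R|^2 .
\]
The right side tends to zero as $R\to\infty$.

For fixed $R$ and finitely many values of $\theta$, the vectors $(h_x,(\xi_x^R(\theta))_\theta)$ form a stationary field with finite range of dependence. They are centred, square integrable, and uncorrelated for different $x$. The central limit theorem for such fields applies to their sums over the nested cubes $\Lambda_{\lceil t_iN\rceil}$. The limit is independent of $h$, because finitely many fields affect only finitely many terms. As $R\to\infty$, the covariance $\E\xi_0^R(\theta)\xi_0^R(\theta')$ tends to
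\begin{equation}\label{eq:cov2}
\eps^2\int_0^1\E\big[\E[u_\theta\mid\mathcal F_t]\cdot\E[u_{\theta'}\mid\mathcal F_t]\big]\,dt .
\end{equation}
This equals $\Gamma(\theta,\theta')$, since two copies of $h$ that are conditionally independent given $\mathcal F_t$ have correlation $t$. We have proved convergence of the finite-dimensional distributions, and Lemma~\ref{lem:tight} upgrades it to $C(\T)$.

The bound \eqref{eq:holder} passes to the limit and gives $\Var(B_1(\theta)-B_1(\theta'))\le C\dist(\theta,\theta')$. So $B$ has a version that is continuous in $(t,\theta)$. By \eqref{eq:cov2}, Lemma~\ref{lem:distinct} and martingale convergence as $t\uparrow1$, this variance is positive whenever $\theta\ne\theta'$ in $\T$. A continuous Gaussian process on a compact metric space whose increments all have positive variance a.s.\ has a unique maximizer \cite[Lemma 2.6]{KP}. The law of $B$ is rotation invariant, so the maximizer is uniform.
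\end{proof}

\section{Metastates and overlaps}\label{sec:meta}

\subsection{Aizenman--Wehr and Newman--Stein metastates}

\begin{proof}[Proof of Theorem~\ref{thm:meta}]
Sample $\theta\in\T$ with density proportional to $W_L(\theta)$, that is, to $e^{\beta Y_L(\theta)}$. Then sample $\phi$ from $\mu_{L,\theta}$. The integral $\int_\T e^{-J\dist(\bar\phi,\theta)}d\theta$ does not depend on $\phi$. Hence $\phi$ has law $\mu_L$, and given $\phi$ the mean of $\dist(\theta,\bar\phi)$ is at most $1/J$.

By Skorokhod's theorem we may treat the convergence in Lemma~\ref{lem:clt} as almost sure. For $L=\lceil t_iN\rceil$, the density of $\theta$ then concentrates at the unique maximizer $\Theta(t_i^d)$, which is a.s.\ nonzero. So the law of $\bar\phi$ under $\mu_L$ concentrates there too. Put $\theta_L=\mu_L(\bar\phi)$. We obtain $\bar\phi-\theta_L\to0$ in probability, and
\begin{equation}\label{eq:theta}
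\big(h,(\theta_{\lceil t_iN\rceil})_{i\le k}\big)\longrightarrow\big(h,(\Theta(t_i^d))_{i\le k}\big)\qquad\text{in law.}
\end{equation}

Take a subsequential limit of these variables jointly with the states $\mu_{\lceil t_iN\rceil}$. By Lemma~\ref{lem:limit}, the pure components of the $i$-th limiting state have mean $\Theta(t_i^d)$. By Theorem~\ref{thm:class}(2) they all equal $\nu^h_{\Theta(t_i^d)}$. This proves \eqref{eq:fdd}. The case $k=1$ gives the AW-metastate, because $\Theta(1)$ is uniform and independent of $h$.

The laws of the $\mu_L^h$ are tight, and hence so are the laws of the $\bar\kappa_N^h$. Let $\Psi$ be a bounded continuous function of $h$, and let $\Phi_1,\dots,\Phi_k$ be bounded continuous functions of a state. Then
\[
\E\Big[\Psi(h)\prod_{i=1}^k\bar\kappa_N^h(\Phi_i)\Big]=\int_{[0,1]^k}\E\Big[\Psi(h)\prod_{i=1}^k\Phi_i\big(\mu^h_{\lceil t_iN\rceil}\big)\Big]\,dt .
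\]
By \eqref{eq:fdd} and dominated convergence, this tends to the corresponding moment of $\int_0^1\delta_{\nu^h_{\Theta(t^d)}}dt$. These moments determine the limit law.
\end{proof}

\subsection{Chaotic size dependence}

\begin{proof}[Proof of Theorem~\ref{thm:more}(1)]
Suppose that $(h,U_N)\to(h,U)$ in law, where the $U_N$ are functions of $h$ with values in a Polish space. Let $O$ be open, and let $E$ be the event that $U_N\notin O$ for all $N\ge N_0$. By (F3),
\[
\P(E,\,U\in O)\le\liminf_{N\to\infty}\P(E,\,U_N\in O)=0 .
\]
Let $O$ run through a countable base. It follows that a.s.\ every point in the support of the conditional law of $U$ given $h$ is a cluster point of $(U_N)$.

For $U_N=\mu_N^h$ this support is that of $\kappa^h$. By right-continuity it contains every $\nu_\theta^h$ with $\theta\in[0,2\pi)$.

Now take $U_N=\bar\kappa_N^h$. By right-continuity it suffices to treat measures $\eta$ carried by finitely many continuity points of $\theta\mapsto\nu_\theta^h$ in $(0,2\pi)$. The support $\mathcal S$ of the Gaussian variable $B_1$ is a closed, rotation-invariant linear subspace of $C(\T)$. By Lemma~\ref{lem:clt} it contains a function $b_0$ whose unique maximizer is $0$. The support of the Brownian motion $(B_t)_{t\le1}$ contains every continuous $\mathcal S$-valued path that starts at zero. In particular it contains $t\mapsto t\,b_0(\cdot-a(t))$ for every continuous $a:[0,1]\to\R$.

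So for each $\delta>0$, with positive probability all maximizers of $B_t$ are within $\delta$ of $a(t)$ for all $t\in[\delta,1]$. Choose $a$ so that $a(t^d)$ spends nearly the prescribed proportions of time at the atoms of $\eta$. This shows that $\int\eta(d\theta)\,\delta_{\nu_\theta^h}$ lies in the support of the conditional law.
\end{proof}

\subsection{Triviality of the overlap}

\begin{proof}[Proof of Theorem~\ref{thm:more}(2)]
By rotation invariance $\E|u_\theta|^2=q$ for all $\theta$, and $q>0$ by Lemma~\ref{lem:distinct}. For a cube $V$ let $O_V=|V|^{-1}\sum_V\sigma_x^a\cdot\sigma_x^b$. The overlap $O_{\Lambda_L}$ is the average of the translates of $O_V$ over the torus. By convexity and Theorem~\ref{thm:meta},
\[
\limsup_{L\to\infty}\E\,\mu_L\otimes\mu_L\big(|O_{\Lambda_L}-q|\big)\le\frac1{2\pi}\int_0^{2\pi}\E\,\nu_\theta\otimes\nu_\theta\big(|O_V-q|\big)\,d\theta .
\]
Let $V\uparrow\Z^d$. The mean of $O_V$ under $\nu_\theta\otimes\nu_\theta$ is $|V|^{-1}\sum_V|\nu_\theta(\sigma_x)|^2$, which tends to $q$ by the ergodic theorem. The expected variance of $O_V$ tends to zero by stationarity and the decay of correlations in (F2).
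\end{proof}

\subsection{The selected direction}

\begin{proof}[Proof of Theorem~\ref{thm:more}(3)]
The convergence follows from Lemma~\ref{lem:clt} and the proof of \eqref{eq:theta}. Write $B_1(\theta)=B'(\theta)+\operatorname{Re}(\zeta e^{2i\theta})$, where $B'$ has no second harmonic. The Gaussian pair $(S,B_1)$ has the same law as $(e^{i\alpha}S,B_1(\cdot-\alpha))$ for every $\alpha$. Hence $\zeta$ is an isotropic complex Gaussian that is uncorrelated with $S$ and with all other harmonics. It is therefore independent of $(S,B')$. By \eqref{eq:cov2} and the second part of Lemma~\ref{lem:distinct}, its variance is positive.

Given $(S,B')$, there is thus a positive probability that $|\zeta|$ is arbitrarily large while $\arg\zeta$ lies in any prescribed arc. On this event $\Theta(1)$ is close to $-\frac12\arg\zeta$ modulo $\pi$.
\end{proof}

\appendix
\section{Concentration under rotations of the fields}

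The following inequality is proved by the Gaussian interpolation of Maurey and Pisier \cite{Pi}. The path is chosen so that it ends at a rotated copy of its starting point.

\begin{lemma}\label{lem:rot}
Let $h_1,\dots,h_n$ be independent standard Gaussians in $\R^2=\mathbb C$. Suppose that $F$ is continuously differentiable and that $|\partial F/\partial h_x|\le\eps$ for all $x$. Then, for all $s\in\R^n$ and $\lambda\in\R$,
\[
\E\exp\Big(\lambda\big(F(e^{is}h)-F(h)\big)\Big)\le\exp\big(\pi\lambda^2\eps^2\|s\|_1\big).
\]
\end{lemma}

\begin{proof}
We may assume that $|s_x|\le\pi$. Write $s_x=2\pi\chi_xp_x$ with $\chi_x=\pm1$ and $p_x\in[0,\frac12]$. Let $g,g'$ be independent copies of $h$, and for $t\in[0,2\pi]$ put
\[
z_x(t)=\sqrt{1-p_x}\;e^{i\chi_xp_xt}g_x+\sqrt{p_x}\;e^{-i\chi_x(1-p_x)t}g_x' .
\]
Each $z(t)$ has the law of $h$, and $z(2\pi)=e^{is}z(0)$. The velocity is
\[
\dot z_x(t)=i\chi_x\sqrt{p_x(1-p_x)}\,\Big(\sqrt{p_x}\;e^{i\chi_xp_xt}g_x-\sqrt{1-p_x}\;e^{-i\chi_x(1-p_x)t}g_x'\Big).
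\]
The bracket and $z_x(t)$ are obtained from $(g_x,g_x')$ by a unitary transformation. So $\dot z(t)$ is independent of $z(t)$, and its real coordinates at $x$ have variance at most $p_x$. By Jensen's inequality,
\[
\E e^{\lambda(F(z(2\pi))-F(z(0)))}\le\frac1{2\pi}\int_0^{2\pi}\E e^{2\pi\lambda\nabla F(z(t))\cdot\dot z(t)}\,dt\le\exp\Big(2\pi^2\lambda^2\eps^2\sum_xp_x\Big).\qedhere
\]
\end{proof}

\end{document}
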